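\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Prym Map of Galois Covers]{Indeterminacy of the Prym Map for Galois Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the locus of indeterminacy of the Prym map to the 2nd Voronoi
compactification for Galois covers of curves, of any genus and
ramification, whose group has prime order or order prime to~6. For double
covers Vologodsky showed that this locus is the closure of the
Friedman--Smith locus. For every odd prime further strata appear, and we
list them.
\end{abstract}

\maketitle
\setcounter{section}{-1}

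\section{Introduction}

This paper extends the main theorem of \cite{Vol} from double covers to
Galois covers of higher degree. We work over $\mathbb C$.

Let $G$ be a finite group. Let $\bar R_G$ be a connected component of the
moduli space of admissible $G$-covers $C\to D=C/G$ with $C$ connected
\cite{ACV}. The genus and the ramification are arbitrary. The Prym variety
of a smooth cover is the identity component of the kernel of the norm
$JC\to JD$, with the induced polarization, of some type $\delta$. This gives
the extended Prym map
$$\bar R_G\dashrightarrow \bar A^{vor}_\delta .$$
The target is the toroidal compactification whose fan at each cusp is the
2nd Voronoi fan of the character lattice of the toric part, cf.\
\cite{Ale,Ols}.

For \'etale double covers, Friedman and Smith \cite{FS} found points of
indeterminacy, and Alexeev, Birkenhake and Hulek \cite{ABH} gave a lattice
criterion. Vologodsky \cite{Vol} deduced that the indeterminacy locus
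consists of the degenerations of the Friedman--Smith examples. Later work on
other fans and on resolutions \cite{CGHL,Fri,Zak} also concerns double
covers. In higher degree the map has been extended, in some cases, over
covers whose Prym variety stays abelian, see for instance \cite{LO}. We know
of no earlier description of its indeterminacy locus.

\begin{thm}\label{thm:prime}
Let $G$ have prime order $p$. A cover lies in the indeterminacy locus if and
only if it is a degeneration of
\begin{enumerate}
\item a Friedman--Smith example, or
\item a four-point example or a quadrilateral example, when $p=3$, or
\item a bad flower, when $p\ge5$.
\end{enumerate}
\end{thm}

The case $p=2$ is the theorem of \cite{Vol}. To define the examples we adapt
the terms used there. A component or node of $D$ is \emph{bold} if there is
one component or node of $C$ over it, and \emph{ordinary} if there are $p$.
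In a \emph{Friedman--Smith example}, $D$ consists of two smooth bold
components meeting in $n\ge2$ nodes, all ordinary.

Let $\zeta=e^{2\pi i/p}$, and take the $\Q(\zeta)$-vector space with basis
the ordinary components of $D$. Label the sheets over each ordinary
component $v$ equivariantly by $\Z/p$. Assign the vector $\zeta^jv$ to the
$j$-th sheet, and $0$ to every invariant component of $C$. For an ordinary
node $e$, choose a node of $C$ over it, and let $\rho_e$ be the difference
of the vectors of its two branches. Up to a scalar it does not depend on the
choice.

A \emph{four-point example} has exactly two ordinary components, and the
nonzero $\rho_e$ give at least four distinct points of $\mathbb P^1$. A
\emph{quadrilateral example} has exactly three, and the points
$[\rho_e]\in\mathbb P^2$ include the six vertices of a complete
quadrilateral. A \emph{flower} has exactly one ordinary component $D_0$, and
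all its nodes are ordinary with $\rho_e\neq0$. So every node lies on $D_0$,
and each self-node of $D_0$ joins sheet $j$ to sheet $j+a$ for some twist
$a\ne0$. A flower is \emph{bad} if $D$ has at least three nodes and is not
of compact type, or if $D=D_0$ has two nodes with twists $a\ne\pm b$.

The new examples are needed. For $p=3$, take the dual graph of $D$ to be
$K_4$, with one bold vertex and the cover trivial over the opposite
triangle. For $p\ge5$, take a smooth ordinary component meeting a smooth
bold one in three points. Neither cover is a degeneration of a
Friedman--Smith example.

Now let $G$ be arbitrary. Let $\Gamma$ and $\Delta=\Gamma/G$ be the dual
graphs of $C$ and $D$, and let $d_e$ be the number of edges of $\Gamma$ over
an edge $e$ of $\Delta$. Smoothing the node $e$ contracts $e$ and the edges
over it.

\begin{thm}\label{thm:galois}
Suppose that $|G|$ is prime to $6$, or only that $d_e$ is prime to $6$ for
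every nonseparating node $e$ of $D$. The extended Prym map is regular at
$C\to D$ if and only if $\Delta$ can be reduced to a tree by successively
contracting split edges, twins and rims.
\end{thm}

To define these edges, orient $\Delta$ and lift the orientation to $\Gamma$.
Let $E$ be the edge set of $\Delta$. For $S\subset E$, let
$\Gamma^S\subset\Gamma$ consist of the edges over $S$ and their ends, and
let $\Gamma_S\to\Delta_S$ be obtained by contracting all other edges. Let
$k_e$ be the number of vertices of $\Gamma_e$. An edge of $\Delta$ which is
neither a bridge nor a loop is a \emph{link}. A \emph{bond} is a minimal
edge cut. A \emph{block} is a maximal connected subgraph any two of whose
edges lie on a simple cycle. A \emph{ring} is a directed cycle of length
$\ge1$ with each edge replaced by a bundle of parallel edges.

\begin{itemize}
\item A loop $e$ is \emph{split} if $\Gamma^e$ is a union of blocks of
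$\Gamma$. A link $e$ is \emph{split} if $\Gamma_e$ is a ring and
$\gcd_{f\in K}d_f=k_e$ for every bond $K$ of $\Delta$ containing $e$.
\item Two non-bridges $e\ne f$ are \emph{twins} in either of two cases. In
the first, $\Delta_{\{e,f\}}$ has two vertices, and the vertices over one of
them have valence 2. In the second, it has one vertex, and
$\Gamma_{\{e,f\}}$ is a cycle with every edge doubled, one copy lying over
$e$ and one over $f$.
\item A loop $e$ is a \emph{rim} if $\Gamma^e$ is a disjoint union of cycles
and the block containing each such cycle $Z$ is a \emph{wheel}. This means
that the block consists of $Z$, a vertex $h\notin Z$, and for each vertex
$u\in Z$ a connected subgraph (a spoke) containing $u$ and $h$. The spokes
must lie over bridges and meet pairwise only in $h$.
\end{itemize}

\begin{cor}\label{cor:comp}
Let $|G|$ be prime to $6$. At a general point of any component of the
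indeterminacy locus, either $D$ is a union of two smooth curves, or every
node joining two different components of $D$ is separating.
\end{cor}

When $|G|$ is composite and divisible by 2 or 3, we do not classify the
points where the hypothesis of Theorem \ref{thm:galois} fails. The condition
in that theorem is still sufficient for regularity there.

\section{Preliminary results}

Homology is integral unless stated otherwise. Put
$$X=H_1(\Gamma)/H_1(\Gamma)^G,\qquad X_S=H_1(\Gamma_S)/H_1(\Gamma_S)^G .$$
For $|G|=2$ the lattice $X$ is the lattice $X^-$ of \cite{ABH}. Restriction
of chains gives surjections $X\to X_S$. For a chain $x$, let $x_e$ be its
part over $e$, let $t_e$ be the mean of the $d_e$ coefficients $x_\alpha$ of
$x_e$, and put
$$q_e(x)=\sum_{\alpha\text{ over }e}(x_\alpha-t_e)^2
=\frac1{d_e}\sum_{\{\alpha,\alpha'\}\text{ over }e}
(x_\alpha-x_{\alpha'})^2 .$$
The form $\sum_{e\in S}q_e$ is positive definite on $X_S$.

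We write $\one_c$ for the indicator of a set $c$ of edges, $\one$ for that
of all edges over $e$, and $n_v$ for the number of vertices over a vertex
$v$ of $\Delta$. If $e$ is a bridge, then $t_e=0$ on cycles. Otherwise $G$
is transitive on the vertices and on the edges of $\Gamma_e$, all in- and
out-degrees equal $m_e=d_e/k_e$, and $X_e=H_1(\Gamma_e)/\Z\one$. In that
case $X_e=0$ exactly when $m_e=1$.

Call $e$ \emph{isolated} if the injection $X\to X_e\oplus X_{E-e}$ has
finite cokernel. We identify $X\otimes\Q$ with the rational cycles having
all $t_f=0$. Then $e$ is isolated if and only if every rational cycle of
$\Gamma_e$ of mean zero is a cycle of $\Gamma^e$.

Let $B_e$ be the following connected bipartite graph. Its vertices are the
components of $\Gamma^e$ and the vertices of $\Gamma_e$. Each vertex of
$\Gamma^e$ is an edge of $B_e$, going from its component to its image. A
chain on $\Gamma^e$ is a cycle of $\Gamma_e$ exactly when its boundary in
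$\Gamma^e$ is a cycle of $B_e$, and
$$\partial\colon H_1(\Gamma_e)/H_1(\Gamma^e)\xrightarrow{\ \sim\ }H_1(B_e).$$
So a non-bridge is isolated if and only if
$H_1(B_e)\subset\Q\,\partial\one$.

\begin{lem}\label{lem:split}
\textup{(a)} If $e$ is an isolated bridge or loop, then
$X=X_e\oplus X_{E-e}$.

\textup{(b)} A link $e=vw$ is isolated if and only if $\Gamma_e$ is a ring
and $n_v=n_w=k_e$.

\textup{(c)} A non-bridge $e$ is split if and only if
$X=X_e\oplus X_{E-e}$.
\end{lem}

\begin{proof}
A bridge or loop is isolated if and only if $H_1(\Gamma_e)=H_1(\Gamma^e)$,
that is, if and only if $\Gamma^e$ is a union of blocks. This gives (a), and
(c) for loops. For a link, $\partial\one$ is a nowhere zero cycle of $B_e$.
So the link is isolated if and only if $B_e$ is a simple cycle, which is (b).

Let $e=vw$ be a link and $k=k_e$. The vertices or edges over any vertex or
edge of $\Delta$ map equivariantly onto the vertices of $\Gamma_e$. Hence
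$k$ divides $n_v$, $n_w$ and all $d_f$. The edges from $v$ to the component
of $\Delta-v$ containing $w$ form a bond, and $n_v$ divides $d_f$ for each
of them. So a split link has $n_v=k$, likewise $n_w=k$, and it is isolated.
In proving (c) we may therefore assume that $e$ is isolated.

A cycle $x_e$ of the ring $\Gamma_e$ has the same sum $s$ on each bundle, so
$\partial x_e$ is invariant. It extends to a cycle of $\Gamma$ which is
constant over every $f\ne e$ if and only if $\Delta$ has a cycle with
coefficient $ks$ on $e$ and a multiple of $d_f$ on every $f\neq e$. These
integers $s$ form a subgroup $N\Z$. Since $\one$ has $s=m_e$, we get
$X=X_e\oplus X_{E-e}$ if and only if $\gcd(N,m_e)=1$.

Let $\ell$ be a prime. If $v$ and $w$ are joined in $\Delta-e$ by a path of
edges with $\ell\nmid d_f/k$, then $\ell\nmid N$. Otherwise some bond
$K\ni e$ has $\ell\mid d_f/k$ for all $f\in K-e$, and then $\ell\mid N$.
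Since $m_e=d_e/k$, this proves (c).
\end{proof}

A finite system of vectors in a lattice is \emph{unimodular} if each of its
subsets generates a saturated sublattice. The forms $x_i-x_j$ on
$\Z^d/\Z\one$ are an example. So are the edge coordinates on $H_1$ of a
graph, which form its \emph{cographic} system. The next lemma is a form of
the standard gluing of regular matroids along a point or a triangle.

\begin{lem}\label{lem:glue}
Let $L=L_1+L_2$ be a lattice, and let $U_i$ be unimodular in $L_i$. Suppose
that $L_0=L_1\cap L_2$ is generated by a set $U_0\subset U_1\cap U_2$ which
is one vector, or three pairwise independent vectors with sum zero. Then
$U_1\cup U_2$ is unimodular in $L$.
\end{lem}

\begin{proof}
Let $N$ be generated by a subset of $U_1\cup U_2$, and let $N_i$ be
generated by $N\cap U_i$ for $i=0,1,2$. We claim that $N_i\cap L_0=N_0$ for
$i=1,2$. This is clear unless $L_0$ has rank 2 and $N_i\cap L_0$ has rank 1.
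In that case the image of $U_0$ in $L_i/N_i$ is unimodular of rank 1, so it
lies in a set $\{0,\pm y\}$. Its three members have sum zero, so one
vanishes, and the claim follows. Thus $L/N$ is the amalgamated sum of the
lattices $L_1/N_1$ and $L_2/N_2$ along their saturated sublattice $L_0/N_0$.
It is therefore torsion free.
\end{proof}

\section{Condition (*)}

For double covers the forms $q_e$ have rank at most one, and the following
condition becomes the dicing condition (*) of \cite{ABH}.
\medskip

(*) The forms $q_e$, $e\in E$, lie in one closed cone of the 2nd Voronoi fan
of $X$.
\medskip

\begin{prop}
The extended Prym map is regular at $C\to D$ if and only if \textup{(*)}
holds.
\end{prop}

\begin{proof}
We use the extension criterion for period maps, see
\cite[Theorem 7.29]{Nam} and \cite[Section 2]{CGHL}. On the complement of a
normal crossing divisor, with unipotent monodromy, the period map extends to
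a toroidal compactification at a point if and only if the logarithms of the
local monodromies lie in one cone of the fan.

The deformation space of the cover is smooth. Its boundary has normal
crossings, with one branch $s_e=0$ for each $e$, and the nodes of $C$ over
$e$ have local equation $\xi\eta=s_e$ \cite{ACV}. By the Picard--Lefschetz
formula, the monodromy of the Jacobian around this branch is given by the
form $\sum_{\alpha\text{ over }e}x_\alpha^2$ on $H_1(\Gamma)$.

The toric part of the limit Prym variety is the identity component of the
kernel of $\sum_{g\in G}g$ on $H^1(\Gamma,\mathbb C^*)$. Its character
lattice is $X$. Up to isogeny the Jacobian is the orthogonal product of $JD$
and the Prym variety. So the monodromy form of the latter is obtained by
restricting to the cycles with all $t_f=0$, and it equals $q_e$.
\end{proof}

We call $\Gamma$ \emph{regular} if (*) holds. The 2nd Voronoi fan is
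compatible with pullback along surjections of lattices and with direct sums.
So contractions of a regular $\Gamma$ are regular. Also, if
$X=X_S\oplus X_{E-S}$ and both $\Gamma_S$ and $\Gamma_{E-S}$ are regular,
then so is $\Gamma$. Finally, the squares of a unimodular system of linear
forms span a cone of the fan \cite{ER}, \cite[Lemma 4.5]{AB}.

These facts give one direction of Theorem \ref{thm:galois}, for every $G$.

\begin{prop}\label{prop:easy}
If $\Delta$ is a tree, then $\Gamma$ is regular. If $e$ is split, has a
twin, or is a rim, and $\Gamma_{E-e}$ is regular, then $\Gamma$ is regular.
\end{prop}

\begin{proof}
For a tree, $X=H_1(\Gamma)$ and each $q_e$ is a sum of squares from the
cographic system. This is the argument of Mumford and Namikawa for the
Torelli map. For a split edge, use Lemma \ref{lem:split}(c). If $e$ and $f$
are twins, then $x_e=\pm x_f+\text{const}$ on cycles, under the evident
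matching of edges. Hence $q_e=q_f$.

Let $e$ be a rim, and let $\Gamma^S$ be the union of its wheels. These are
blocks, so $X=X_S\oplus X_{E-S}$, and $\Gamma_{E-S}$ is regular. For a
vertex $u$ of $\Gamma^e$, let $u^-$ and $u^+$ be the edges of $\Gamma^e$
entering and leaving it. An element of $X_S$ consists of an arbitrary
$x_e\in\Z^{d_e}/\Z\one$ and, in each spoke, a flow from $u$ to $h$ of value
$x_{u^-}-x_{u^+}$.

Close each spoke by an extra edge from $h$ to $u$. Glue its cographic system
to the system $\{x_\alpha-x_{\alpha'}\}$ by identifying the coordinate of
the extra edge with $x_{u^-}-x_{u^+}$. By Lemma \ref{lem:glue} the result is
a unimodular system on $X_S$. Its squares span a cone containing all $q_f$,
$f\in S$.
\end{proof}

\section{Condition (P)}

For the converse we look at shortest vectors in classes modulo 2, an idea
which goes back to Voronoi. Call a cycle of $\Gamma_e$ \emph{shortest} if it
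minimizes $q_e$ among the cycles of $\Gamma_e$ congruent to it modulo 2.
Call a set of edges \emph{even} if it is a cycle modulo 2.
\medskip

(P) For every even set $c$ in $\Gamma$ there is a cycle
$x\equiv\one_c\pmod2$ such that every $x_e$ is shortest.
\medskip

We call such an $x$ an \emph{optimal lift} of $c$.

\begin{lem}\label{lem:P}
If $\Gamma$ is regular, then \textup{(P)} holds, and every isolated
non-bridge is split.
\end{lem}

\begin{proof}
Take a maximal cone containing the $q_e$, and a form $q$ in its interior. A
vector $x\in X$ minimizes $q$ on $x+2X$ if and only if $0$ and $x$ are
vertices of the smallest Delaunay cell containing $x/2$. This does not
depend on the choice of $q$. By continuity such an $x$ minimizes every $q_e$
on $x+2X$. Since $X\to X_e$ is onto, (P) follows.

Let $e$ be isolated, and put $X'=X_e\oplus X_{E-e}$. By the above, a class
in the kernel of $X/2X\to X'/2X'$ contains a vector on which all $q_f$
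vanish. So this map is injective, and hence bijective. Suppose that $\pm y$
are the only shortest vectors in their class of $X_e/2X_e$. Applying (P) to
the class of $(y,0)$ gives $(y,0)\in X$. Such vectors $y$ are the facet
vectors of the Voronoi cell, so they generate $X_e$. Thus $X=X'$.
\end{proof}

If $e$ is a bridge, a shortest cycle has coefficients $0,\pm1$, since every
even set has an Eulerian orientation. If $e$ is not a bridge, call a set $c$
of edges over $e$ \emph{balanced} if $\one_c$ is a cycle of $\Gamma_e$.

\begin{lem}\label{lem:short}
Let $e$ be a non-bridge, and let $c$ be a set of $s$ edges over $e$. Up to
sign and addition of even constants, the shortest cycles congruent to
$\one_c$ are as follows.

\textup{(a)} If $c$ is balanced, the only one is $\one_c$.

\textup{(b)} Suppose that $2<s<d_e/2$, that $\alpha\in c$ is not a loop of
$\Gamma_e$, and that $\one_c-2\alpha$ is a cycle of $\Gamma_e$. Then they
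are the cycles $\one_c-2\alpha'$, where $\alpha'\in c$ has the same tail and
head in $\Gamma_e$ as $\alpha$.
\end{lem}

\begin{proof}
Let $d=d_e$. Normalize a shortest $x\equiv\one_c$ so that its mean $t$ lies
in $[0,1]$. Put $\varphi(t)=\|\one_c-t\one\|^2=s-2st+dt^2$. Then
$q_e(x)-\varphi(t)$ is a sum over the edges where $x$ differs from $\one_c$.
An increased coefficient contributes at least $4(1-t)$. A decreased one
contributes at least $4t$, with equality only for a change from $1$ to $-1$.

In (a), $q_e(\one_c)$ is the minimum of $\varphi$, attained only at $t=s/d$.
This forces $x=\one_c$ when $0<s<d$, and the cases $s=0,d$ are trivial.

In (b), $x\ne\one_c$, and
$$\min(\varphi+4t)=s-\frac{(s-2)^2}d=q_e(\one_c-2\alpha).$$
The minimum of $\varphi+4(1-t)$ exceeds this by $4-8s/d>0$. So no
coefficient is increased, $t=(s-2)/d>0$, and exactly one coefficient changes,
from $1$ to $-1$. Its edge has the same boundary as $\alpha$.
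\end{proof}

We will use two more observations. First, suppose that a cycle $x$ is
constant over every edge outside $S$. Averaging over $G$ gives
\begin{equation}\label{eq:avg}
\sum_{e\in S}\partial x_e=\sum_{e\in S}t_e\,\partial\one_{\Gamma^e},
\end{equation}
and the right side is zero if $S$ consists of loops. Second, if a set is
partitioned into nonempty parts $I_0,I_1,I_2,I_3$, then
\begin{equation}\label{eq:fano}
\pm\one_{I_2\cup I_3}\pm\one_{I_1\cup I_3}\pm\one_{I_1\cup I_2}
\quad\text{is never constant.}
\end{equation}
Indeed, the sum vanishes on $I_0$, and three signs cannot be pairwise
opposite.

For the rest of this section we assume that $d_e$ is prime to 6 for every
non-bridge $e$. Then \emph{every divisor of $d_e$ is $1$ or at least $5$}.
The assumption is preserved by contraction.

We quote two results on finite graphs. A connected edge-transitive simple
graph has connectivity equal to its minimum degree \cite{Wat}. Hence a
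connected edge-transitive multigraph without loops has edge connectivity
equal to its minimum degree. A connected vertex-transitive simple digraph of
out-degree $r$ has strong vertex connectivity at least $(r+1)/2$
\cite{Ham}, see also \cite[Section 3]{Bab}.

\begin{lem}\label{lem:thin}
Let $\Gamma$ be regular, and let $e=vw$ be a link or loop which is not
split. Then $d_e=n_v$ or $d_e=n_w$.
\end{lem}

\begin{proof}
Suppose that $a=d_e/n_v$ and $b=d_e/n_w$ are both at least 5, and let
$r=\gcd(a,b)$. On each component of $\Gamma^e$, a simple cycle $\beta$ of
$B_e$ is zero or a difference of two vertices. By \cite{Wat} and Menger's
theorem, for each $j\le\min(a,b)$ there is a chain $y_j$ on $\Gamma^e$ with
coefficients $0,\pm1$ and $\partial y_j=j\beta$.

Suppose $r\ge5$. By Lemma \ref{lem:P} the edge $e$ is not isolated, so we
can choose $\beta\notin\Q\,\partial\one$. The chain $\frac2r(\one+y_r)$ has
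coefficients in $[0,1]$, and its boundary $2(\frac1r\partial\one+\beta)$ is
integral and even. By the integrality theorem for flows, some set $c$ of
edges over $e$ has the same boundary. This set is even in $\Gamma$ and
balanced. An optimal lift is constant over the other edges, and
$x_e=\pm\one_c+\text{const}$. Then \eqref{eq:avg} gives
$\beta\in\Q\,\partial\one$, a contradiction.

Suppose $r=1$, so that $e$ is a link. The sum of the coefficients of a chain
on $\Gamma^e$ is then a linear function of its boundary. This function is
nonzero at $\partial\one$, so we can choose $\beta$ at which it is nonzero.
The support $c$ of $y_2$ is even in $\Gamma$, and $y_2$ is a cycle of
$\Gamma_e$ with $q_e(y_2)<|c|$. For an optimal lift $x$ of $c$, equation
\eqref{eq:avg} shows that $at_e$ and $bt_e$ are even integers. So $t_e$ is
an even integer and $q_e(x)\ge|c|$, a contradiction.
\end{proof}

In particular, if $\Gamma$ is regular and $e$ is a nonsplit loop, then
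$\Gamma^e$ is a disjoint union of directed cycles of length at least 5.

\begin{lem}\label{lem:two}
Let $\Gamma$ be regular, and let $e\ne f$ be nonsplit loops at the same
vertex $v$. Then $\Gamma^e$ is a single cycle, and $\Gamma^f$ is parallel to
it up to orientation.
\end{lem}

\begin{proof}
Suppose first that $\Gamma^e$ and $\Gamma^f$ are both disconnected. Form the
bipartite graph $B$ whose vertices are their components and whose edges are
the vertices over $v$. It is edge-transitive, its degrees are at least 5,
and each side has at least 5 vertices. It contains two vertex-disjoint
simple cycles $\beta_1,\beta_2$. Indeed, if its edges are multiple, take two
disjoint digons. If it is simple, a vertex outside a shortest cycle has at
most two neighbours on that cycle, so removing the cycle leaves a nonempty
graph of minimum degree at least 3.

On each cycle of $\Gamma^e$ or $\Gamma^f$, the 0-chain $\beta_1\pm\beta_2$
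is zero or a difference of two vertices. So there are unions of directed
paths $c_e\subset\Gamma^e$ and $c_f\subset\Gamma^f$ with boundaries
$\beta_1+\beta_2$ and $\beta_1-\beta_2$. Both are balanced, and their union
is even. For an optimal lift, \eqref{eq:avg} gives
$\pm(\beta_1+\beta_2)\pm(\beta_1-\beta_2)=0$, which is false.

So we may assume that $\Gamma^e$ has vertices $\Z/d$ and edges $i\to i+1$.
Since $G$ acts by all rotations, $\Gamma^f$ has edges $i\to i+j$ for some
$j\ne0$. Suppose $2\le j\le d-2$, and let $c$ be the 4-cycle $0,1,j+1,j$.
Since $k_f=1$, all sets over $f$ are balanced. By Lemma \ref{lem:short}(a)
and \eqref{eq:avg}, an optimal lift of $c$ has
$\pm x_e=\one_{[0,j)}+\one_{[1,j+1)}+\text{const}$, where edges are indexed
by their tails. Thus
$$q_e(x)=d-2-\frac{(d-2j)^2}d\ge6-\frac{16}d>2 .$$
But the oriented 4-cycle has $q_e=2$. Hence $j=\pm1$.
\end{proof}

\begin{lem}\label{lem:rose}
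Let $\Gamma$ be regular and without twins. Suppose that $\Delta$ has one
vertex, or that $E$ is a bond with at least two edges. Then all edges are
split.
\end{lem}

\begin{proof}
We show that $X=\bigoplus X_e$ by induction on $|E|$. Every proper
contraction of $\Delta$ has one vertex. So we may assume that $|E|\ge2$ and
that no edge is split.

Suppose that $\Delta$ has one vertex. By Lemma \ref{lem:two} the $\Gamma^e$
are parallel cycles, which we orient alike. Then $\sum x_e$ is constant for
every cycle $x$. As there are no twins, $|E|\ge3$. Partition the edges of
the cycle into four nonempty parts. Let $c$ consist of $I_2\cup I_3$,
$I_1\cup I_3$ and $I_1\cup I_2$, taken over three different loops. These
sets are balanced, but we need their union to be even, and it is, since each
part occurs twice or not at all. An optimal lift contradicts
\eqref{eq:fano}.

Suppose that $E$ is a bond, oriented from $v$ to $w$, with $n_v\ge n_w$. By
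Lemma \ref{lem:thin}, $d_e=n_v$ for all $e$. So each $x_e$ is a function on
the set $V$ of vertices over $v$, and $\sum x_e=0$ for every cycle $x$. As
there are no twins, $|E|\ge3$. By induction $X\to\bigoplus_{f\ne e}X_f$ is
onto for each $e$. Hence $X_f\subset X_e$ inside $\Z^V/\Z\one$. So all $X_e$
equal one lattice $W$, and
$$X=\Big\{(y_e)\in W^E:\ \sum y_e=0\Big\}.$$
No edge is split, so $W\ne0$ and $m_e\ge5$. Decomposing $\Gamma_e$ into
simple directed cycles, we can partition $V$ into four nonempty sets $I_j$,
which are then balanced for every edge of $\Delta$. Apply (P) to the class of
$$(\one_{I_2}-\one_{I_3},\ \one_{I_3}-\one_{I_1},\
\one_{I_1}-\one_{I_2},\ 0,\dots,0)\in X .$$
By Lemma \ref{lem:short}(a) we again contradict \eqref{eq:fano}.
\end{proof}

\begin{lem}\label{lem:link}
Suppose that $\Gamma$ has no twins and that $\Gamma_K$ is regular for every
bond $K$. Then every link is split.
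\end{lem}

\begin{proof}
By Lemma \ref{lem:rose}, a link $e$ is split in $\Gamma_K$ for each bond
$K\ni e$. So $\Gamma_e$ is a ring and $\gcd_{f\in K}d_f=k_e$.
\end{proof}

In the next two lemmas $\Gamma$ is regular and has no twins and no split
edges. By Lemma \ref{lem:link}, $\Delta$ is then a tree with loops attached.

\begin{lem}\label{lem:k}
Every loop $e$ has $k_e=1$.
\end{lem}

\begin{proof}
If there is another loop at the vertex $v$ of $e$, this follows from Lemma
\ref{lem:two}. Otherwise contract all other loops, which changes neither
$\Gamma^e$ nor $\Gamma_e$. Put $k=k_e$ and $m=m_e\ge5$, and suppose $k\ge5$.

Call the vertices over $v$ \emph{terminals}. Each terminal $u$ has one
entering edge $u^-$ and one leaving edge $u^+$ over $e$. The vertices of
$\Gamma_e$ are the components left after deleting the edges over $e$, and
each contains $m$ terminals. Let $F$ be the union of spanning trees of these
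components. Any even set $c$ of $\Gamma_e$ extends to an even set in
$\Gamma^e\cup F$. An optimal lift has coefficients $0,\pm1$ on $F$ and
vanishes outside $\Gamma^e\cup F$. So there is a shortest
$x_e\equiv\one_c$ with
\begin{equation}\label{eq:cut}
\Big|\sum_{u\in A}(x_{u^+}-x_{u^-})\Big|\le1
\end{equation}
whenever $A$ is the set of terminals on one side of an edge in a tree of $F$.

The digraph $\Gamma_e$ has no loops, and the number of out-neighbours of a
vertex divides $m$. If this number is 1, then $\Gamma_e$ is a ring.
Otherwise it is at least 5. By \cite{Ham}, $\Gamma_e-\kappa$ is then
strongly 2-connected for each vertex $\kappa$. So in $\Gamma_e-\kappa$ any
two sources can be joined to any two sinks, in some order, by edge-disjoint
simple directed paths. Here repeated vertices are allowed.

In both cases, given two edges leaving $\kappa$ and two entering it, there
is a balanced set whose edges at $\kappa$ are exactly these four. Suppose
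that some set $A$ in $\kappa$ has $2\le|A|\le m-2$. Choose the leaving edges
at terminals in $A$ and the entering edges at terminals outside $A$. Then
Lemma \ref{lem:short}(a) contradicts \eqref{eq:cut}. So no edge of $F$ has
two or more terminals on each side.

Call $u$ \emph{good} if $\{u\}$ is one of the sets $A$. An edge on the path
between two terminals shows that one of them is good. So each $\kappa$
contains at most one terminal which is not good.

Suppose that $\Gamma_e$ is a ring. Since $m\ge5$, one bundle contains
distinct edges $\alpha_1,\dots,\alpha_4$ such that $\alpha_1,\alpha_2$ start
at good terminals and $\alpha_3,\alpha_4$ end at good terminals. Let $c$
consist of these four edges, the predecessors in $\Gamma^e$ of
$\alpha_1,\alpha_2$, the successors of $\alpha_3,\alpha_4$, and two edges
from each remaining bundle. Then $|c|=2k+2<km/2$. By Lemma
\ref{lem:short}(b) the shortest cycles are the $\one_c-2\alpha_i$. Each has
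coefficients $1$ and $-1$ meeting at a good terminal, contrary to
\eqref{eq:cut}.

Suppose that $\Gamma_e$ is not a ring. Take a good terminal $u\in\kappa$,
and two edges leaving $\kappa$ which are not parallel to $u^+$. Continue
them by edge-disjoint simple directed paths in $\Gamma_e-\kappa$ to the head
of $u^+$ and the tail of $u^-$. Let $c$ consist of these two edges, the two
paths, $u^+$ and $u^-$. Then $|c|\le4+2(k-2)<km/2$. By Lemma
\ref{lem:short}(b) the only shortest cycle is $\one_c-2u^+$. It violates
\eqref{eq:cut} for $A=\{u\}$.
\end{proof}

\begin{lem}\label{lem:rim}
Every loop $e$ is a rim.
\end{lem}

\begin{proof}
Contract all bridges. By Lemma \ref{lem:rose} every loop $f$ becomes split.
Since $k_f=1$, all edges over $f$ become loops, so the contracted graph has
one vertex. Thus \emph{the edges over bridges connect all vertices of
$\Gamma$}.

Every set of edges over a loop is balanced. Take an optimal lift of a simple
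cycle of $\Gamma$, and subtract the constants over loops given by Lemma
\ref{lem:short}(a). What remains is the simple cycle itself, with an
orientation. Hence \emph{a simple cycle passes all its edges over a given
loop in the same direction}.

This has two consequences for a cycle $Z$ over a loop. First, its block
contains no other cycle $Z_1$ over the same loop. Otherwise we could join
$Z$ to $Z_1$ by two disjoint paths, and close up by a fixed arc of $Z_1$ and
either arc of $Z$. Second, $Z$ has no \emph{crossing}, that is, no two
disjoint paths which meet $Z$ only in their ends and whose ends alternate on
$Z$. Such paths lie on a simple cycle running along two arcs of $Z$ in
opposite directions.

Fix a cycle $Z=(u_i)_{i\in\Z/n}$ over $e$, and let $\Theta$ be its block.
The stabilizer $G_\Theta$ of $\Theta$ is the stabilizer of $Z$, and likewise
of any other cycle in $\Theta$ over a loop. It acts transitively on $Z$ by
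rotations, with kernel $H$ say. Let $\Theta'$ be obtained from $\Theta$ by
deleting the edges over loops. It is connected, since a simple path with
ends in a block stays in that block. The quotient $\Theta'/G_\Theta$ is a
tree, because its edges map injectively to bridges of $\Delta$.

Take the largest subtree containing the image of $Z$ over which all vertex
stabilizers in $G_\Theta$ lie in $H$. The stabilizer of a component of its
preimage is generated by vertex stabilizers, so it equals $H$. Thus the
preimage has $n$ components $Y_i$, with $u_i\in Y_i$.

Since $\Theta'$ is connected, some vertex $h\notin\bigcup Y_i$ is adjacent
in $\Theta'$ to $\bigcup Y_i$. Its stabilizer is not contained in $H$. So
the vertices $u_i$ with $Y_i$ adjacent to $h$ include a regular polygon with
at least five vertices. A longest diagonal of one such polygon has vertices
of any other strictly on both sides. Two different vertices $h$ would
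therefore give a crossing. So $h$ is unique, and it is fixed by $G_\Theta$.

An edge of $\Theta$ over a loop joins two distinct vertices of one
$G_\Theta$-orbit. Such an edge neither leaves $\bigcup Y_i$ nor meets $h$.
As $h$ is not a cut vertex of $\Theta$, every other vertex lies in
$\bigcup Y_i$. So $\Theta'\cup Z$ is a wheel.

It remains to exclude a cycle $Z'\subset\Theta$ over a loop $f\ne e$. The
same description applies to $Z'$, with the same $h$ and $Y_i$, and with a
kernel $H'$. We get $H'\subset H$ and $H\subset H'$. So each $Y_i$ contains
exactly one vertex $u_i'$ of $Z'$, and the edges of $Z'$ are
$u_i'\to u_{i+j}'$ for some $j\ne0$.

Suppose $u_i'\ne u_i$. After exchanging $Z$ and $Z'$ if necessary, each
$u_i$ is joined to $h$ inside its spoke by a path avoiding $u_i'$. If
$j\ne\pm1$, take a path $u_0,\dots,u_0',u_j',\dots,u_j$. If $j=\pm1$, take a
path $u_0,\dots,u_0',u_1',u_2',\dots,u_2$. In both cases it forms a crossing
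with the path from $u_1$ through $h$ to $u_{-1}$.

Suppose $u_i'=u_i$. By Lemma \ref{lem:two} the cycles are parallel, and we
orient them alike. Let $I_1,I_2,I_3$ be the single edges
$u_0u_1,u_1u_2,u_2u_3$, and let $I_0$ be the rest. Let $c$ consist of
$I_2\cup I_3$ in $Z$, of $I_1\cup I_3$ in $Z'$, and of a simple path in
$\Theta'$ from $u_0$ to $u_2$. This set is even, and the path has the same
boundary as $I_1\cup I_2$. An optimal lift contradicts \eqref{eq:fano}.
\end{proof}

So if $\Gamma$ is regular and $\Delta$ is not a tree, there is a split edge,
a twin or a rim. Contracting it preserves regularity. By induction and
Proposition \ref{prop:easy}, Theorem \ref{thm:galois} follows.

\begin{proof}[Proof of Corollary \ref{cor:comp}]
At such a point $\Gamma$ is not regular, but all its proper contractions
are. By Proposition \ref{prop:easy} there are no twins and no split edges.
If $E$ is not itself a bond, Lemma \ref{lem:link} shows that there are no
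links.
\end{proof}

\section{Covers of prime degree}

In this section we prove Theorem \ref{thm:prime}. Let $|G|=p$ and
$\cO=\Z[\zeta]$. A cover is a degeneration of one of our examples exactly
when some $\Gamma_S$ is the graph of such an example. Bold edges have
$q_e=0$, and contracting them changes neither regularity nor the vectors
$\rho_e$. So we assume that all edges are ordinary.

The lattice $X$ is an $\cO$-module, and
$$X\otimes\Q=\Big\{(z_e)\in\Q(\zeta)^E:\ \sum z_e\rho_e=0\Big\}.$$
Let $M$ be the matroid of the coordinate forms $z_e$ on this space, cf.\
\cite{RZ,VZ}. It is dual to the matroid of the vectors $\rho_e$, which span
their space because $\Gamma$ is connected. The matroid of $\Gamma_S$ is the
restriction $M|S$. Therefore
\begin{equation}\label{eq:corank}
|S|-\operatorname{rank}S=
\text{the number of ordinary vertices of }\Delta_S .
\end{equation}

\begin{lem}\label{lem:FS}
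Friedman--Smith examples are not regular. If no contraction of $\Gamma$ is
such an example, then $X_S=\bigoplus_{e\in S}X_e$ for every independent set
$S$ of $M$.
\end{lem}

\begin{proof}
In a Friedman--Smith example every edge is an isolated link with $k_e=1$.
It is not split, since all $d_f=p$. Now apply Lemma \ref{lem:P}.

If $S$ is independent, every edge is isolated in $\Gamma_S$ and has
$X_e\ne0$. A link of $\Delta_S$ would have $k_e=1$, so both its ends would
be bold by Lemma \ref{lem:split}(b). A bond through it would then give a
Friedman--Smith example. So there are no links, and Lemma
\ref{lem:split}(a) applies.
\end{proof}

From now on we may assume that no contraction of $\Gamma$ is a
Friedman--Smith example. For $p=2,3$ the ring $\cO$ is a principal ideal
domain, and we rescale each nonzero $z_e$ so that $z_e(X)=\cO$. By
$G$-invariance $q_e$ is a positive multiple of $|z_e|^2$. By Lemma
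\ref{lem:FS} the family $(z_e)$ is \emph{$\cO$-unimodular}: each subfamily
generates a saturated submodule of $\operatorname{Hom}_\cO(X,\cO)$.

For $p=2$ this gives (*), and we recover the theorem of \cite{Vol}.

\subsection*{The case $p=3$}
Identify $\operatorname{Hom}_\cO(X,\cO)$ with $\operatorname{Hom}(X,\Z)$ by
$z\mapsto\frac2{\sqrt3}\operatorname{Im}z$. Then $2|z|^2$ is the sum of the
squares of the three real forms $z,\zeta z,\zeta^2z$. So (*) holds if the
system $\{\zeta^jz_e\}$ is unimodular. On the other hand, (P) implies
\begin{equation}\label{eq:unit}
\text{each class of $X/2X$ contains an $x$ with $|z_e(x)|\le1$ for all $e$.}
\end{equation}

\begin{lem}\label{lem:sp}
Let $(z_e)$ be an $\cO$-unimodular family of forms on an $\cO$-lattice $X$,
with matroid $M$. If $M$ has a minor $U_{2,4}$ or $M(K_4)$, then
\eqref{eq:unit} fails. Otherwise $\{\zeta^jz_e\}$ is unimodular.
\end{lem}

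\begin{proof}
Both $\cO$-unimodularity and \eqref{eq:unit} are preserved by deleting a
form, by restricting to the kernel of a form, and by dividing by the common
kernel. So for the first claim we may assume that $M$ is one of the two
matroids, and that every basis of $M$ is a coordinate system on $X$. Note
that $\cO/2\cO=\mathbb F_4$.

For $U_{2,4}$ the forms are, up to units, $x$, $y$, $x+y$ and $x+\lambda y$,
where $\lambda$ and $\lambda-1$ are units. The line
$\mathbb P^1(\mathbb F_4)$ has five points, so there is a class on which
none of the four forms vanishes modulo 2. By \eqref{eq:unit} all four would
have absolute value 1 at some point. Then $y/x$ and $\lambda y/x$ are
primitive cube roots of unity. So $\lambda^3=1$, and $\lambda-1$ is not a
unit.

For $M(K_4)$, take the edges at one vertex as coordinates $x_1,x_2,x_3$, and
put $x_0=0$. After rescaling by units the forms are $x_i-x_j$. Take the
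class in which $x_0,\dots,x_3$ are the four elements of $\mathbb F_4$. Then
\eqref{eq:unit} would give four points in the plane at mutual distance 1,
which is impossible.

For the second claim we use induction on the number of forms. Let $L$ be
their span. By \cite{Bry}, the connected components of a matroid without
these two minors are series-parallel networks. So $M$, if nonempty, has a
loop, a parallel pair, a coloop or a series pair. A loop is a zero form.
Parallel forms differ by a unit $\pm\zeta^j$, so one can be dropped. A
coloop spans a direct summand complementary to the span of the other forms.

There remains a series pair $e,f$ which is not parallel. Let $L_1$ be the
span of the other forms. Then $L=L_1\oplus\cO z_e=L_1\oplus\cO z_f$, so
$z=z_e+\lambda z_f\in L_1$ for some unit $\lambda$. Under
$L_1\cong L/\cO z_f$, the other forms together with $z$ become the family
with matroid $M/f$. By induction they give a unimodular system in $L_1$. In
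$L_2=\cO z_e\oplus\cO z_f$, the nine vectors $\zeta^jz_e$,
$\zeta^j\lambda z_f$, $-\zeta^jz$ form a $3\times3$ array with zero row and
column sums. This is the cographic system of $K_{3,3}$. Since
$L_1\cap L_2=\cO z$, Lemma \ref{lem:glue} completes the induction.
\end{proof}

So $\Gamma$ fails to be regular exactly when $M$ has a minor $N=U_{2,4}$ or
$N=M(K_4)$. Such a minor can be written as $(M|S)/I$ with $I$ independent.
Both matroids $N$ are self-dual. Hence the minor exists if and only if, for
some $S$, the dual of $M|S$ has the same rank as $N$ and contains $N$ as a
restriction. By \eqref{eq:corank}, this says that $\Gamma_S$ is a four-point
or a quadrilateral example.

\subsection*{The case $p\ge5$}
By \eqref{eq:corank} and duality, $\Gamma_S$ is a flower if and only if $S$
is a circuit of $M$.

The edges of a bad flower form a circuit with at least two elements, so none
is split. There are no twins: with three or more edges no two forms $z_e$
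are proportional, and with two edges we have $a\ne\pm b$. If a flower has a
loop, the graph of $C$ is a single block. This block is a wheel only when
the flower consists of that loop and one bridge. So a bad flower has no rim.
By Theorem \ref{thm:galois} it is not regular.

Conversely, suppose that no contraction of $\Gamma$ is a bad flower. Applying
Lemma \ref{lem:FS} to a basis of $M$ gives $X=\bigoplus X_S$, where $S$ runs
over the connected components of $M$. It suffices to show that each
$\Gamma_S$ is regular. This is clear if $|S|=1$ or if $S$ consists of
bridges.

Otherwise fix a non-bridge $e\in S$. Every other $f\in S$ lies in a circuit
with $e$. The corresponding flower is neither bad nor of compact type, so
the circuit is $\{e,f\}$. Hence $X_S=X_e=\Z^p/\Z\one$. Moreover, either $e$
and $f$ are twins and $q_f=q_e$, or $\Gamma_{\{e,f\}}$ is a wheel and
$q_f=\sum_i(x_i-x_{i+a})^2$ for some $a$. So all $q_f$, $f\in S$, lie in the
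Voronoi cone spanned by the forms $(x_i-x_j)^2$, and $\Gamma_S$ is regular.
The proof of Theorem \ref{thm:prime} is complete.

\begin{thebibliography}{CGHL}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, A.~Vistoli, \emph{Twisted
bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

\bibitem[Ale]{Ale} V.~Alexeev, \emph{Complete moduli in the presence of
semiabelian group action}, Ann. of Math. 155 (2002), 611--708.

\bibitem[ABH]{ABH} V.~Alexeev, Ch.~Birkenhake, K.~Hulek,
\emph{Degenerations of Prym varieties}, J. Reine Angew. Math. 553 (2002),
73--116.

\bibitem[AB]{AB} V.~Alexeev, A.~Brunyate, \emph{Extending the Torelli map to
toroidal compactifications of Siegel space}, Invent. Math. 188 (2012),
175--196.

\bibitem[Bab]{Bab} L.~Babai, \emph{Automorphism groups, isomorphism,
reconstruction}, Handbook of Combinatorics, Elsevier, 1995, 1447--1540.

\bibitem[Bry]{Bry} T.~Brylawski, \emph{A combinatorial model for
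series-parallel networks}, Trans. Amer. Math. Soc. 154 (1971), 1--22.

\bibitem[CGHL]{CGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, R.~Laza,
\emph{Extending the Prym map to toroidal compactifications of the moduli
space of abelian varieties}, with an appendix by M.~Dutour Sikiri\'c,
J. Eur. Math. Soc. 19 (2017), 659--723.

\bibitem[ER]{ER} R.~Erdahl, S.~Ryshkov, \emph{On lattice dicing}, European
J. Combin. 15 (1994), 459--481.

\bibitem[FS]{FS} R.~Friedman, R.~Smith, \emph{Degenerations of Prym
varieties and intersections of three quadrics}, Invent. Math. 85 (1986),
615--635.

\bibitem[Fri]{Fri} J.~Frinak, Ph.D. thesis, University of Colorado, 2018.

\bibitem[Ham]{Ham} Y.~O.~Hamidoune, \emph{Sur les atomes d'un graphe
orient\'e}, C. R. Acad. Sci. Paris S\'er.~A 284 (1977), 1253--1256.

\bibitem[LO]{LO} H.~Lange, A.~Ortega, \emph{The Prym map of degree-7 cyclic
coverings}, arXiv:1501.07511.

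\bibitem[Nam]{Nam} Y.~Namikawa, \emph{Toroidal compactification of Siegel
spaces}, Lecture Notes in Math. 812, Springer, 1980.

\bibitem[Ols]{Ols} M.~Olsson, \emph{Compactifying moduli spaces for abelian
varieties}, Lecture Notes in Math. 1958, Springer, 2008.

\bibitem[RZ]{RZ} F.~R\"ohrle, D.~Zakharov, \emph{A matroidal perspective on
the tropical Prym variety}, arXiv:2311.09872.

\bibitem[VZ]{VZ} M.~Vetluzhskikh, D.~Zakharov, \emph{Critical groups in
harmonic abelian quotients}, arXiv:2409.04629.

\bibitem[Vol]{Vol} V.~Vologodsky, \emph{Locus of indeterminacy of the Prym
map}, arXiv:math/0103167.

\bibitem[Wat]{Wat} M.~E.~Watkins, \emph{Connectivity of transitive graphs},
J. Combin. Theory 8 (1970), 23--29.

\bibitem[Zak]{Zak} D.~Zakharov, \emph{Resolution of the Prym map in
genus 4}, arXiv:2607.18134.

\end{thebibliography}
\end{document}
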